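\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\triv}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[The local intertwining relation over any local field]
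{The local intertwining relation for inner forms of $\GL_N$:
all local fields and all irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local intertwining relation for inner forms of $\GL_N$ over every
local field. Atobe, Kaletha, M\'inguez and Shin obtained it in characteristic zero
from the trace formula; our argument is local. We also find the exact range in which
the relation holds. For an arbitrary irreducible inducing representation, the
normalized self-intertwining operator of a Weyl element is the identity if and only
if every two blocks whose order it reverses induce irreducibly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local intertwining relation (LIR) prescribes the action of normalized
self-intertwining operators on parabolically induced representations. It is one of
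the local theorems in the endoscopic classification \cite{Art13,KMSW}. For an inner
form of $\GL_N$ the relevant induced representations are irreducible, so the
operators are scalars, and LIR predicts that these scalars are $1$.

For the split group in characteristic zero, the scalar can be computed with
Whittaker functionals \cite{AGIKMS}. This method is not available for the other inner
forms. Atobe, Kaletha, M\'inguez and Shin \cite{AKMS} recently proved LIR for them in
characteristic zero by comparing trace formulas. They left positive characteristic
open. For non-split forms their theorem is also limited to representations of Arthur
type, which do not exhaust the unitary dual.

In this paper we remove both restrictions. We then ask whether LIR holds for
\emph{every} irreducible representation. It does not, and we determine exactly when
it does.

\subsection{Main results}
Let $F$ be a local field of any characteristic and $D$ a central division algebra of
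degree $d$ over $F$. Let $P$ be the standard parabolic subgroup of $G=\GL_m(D)$ with
Levi factor $M=\prod_{i=1}^r\GL_{m_i}(D)$, and put $M^*=\prod_i\GL_{dm_i}(F)$.
The set $\Psi_u^+(M^*)$ of generalized $A$-parameters contains the $A$-parameters and
parametrizes the unitary dual of $M^*$. Given a $D$-compatible
$\psi_M\in\Psi_u^+(M^*)$ and an element $w$ of its stabilizer $W_{\psi_M}$ in the
Weyl group, we have the operator $R_P(w,\psi_M)$ of \cite{AKMS}, recalled in
\S\ref{ss:statement}.

\begin{thm}\label{thm:A}
For every local field $F$, every $D$-compatible $\psi_M\in\Psi_u^+(M^*)$ and every
$w\in W_{\psi_M}$, the operator $R_P(w,\psi_M)$ is well defined and equal to the
identity.
\end{thm}

Now let $\pi_M=\pi_1\otimes\cdots\otimes\pi_r$ be any irreducible admissible
representation of $M$, and let $W_{\pi_M}$ be the group of permutations $w$ with
$\pi_{w(i)}\cong\pi_i$ for all $i$. Normalizing by the $L$-parameter of $\pi_M$ gives
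a meromorphic family $R_P(w,\pi_M,\lambda)$, $\lambda\in\C^r$. The induced
representation $\cI_P(\pi_M)$ may now be reducible. We call its irreducible
subquotient with $L$-parameter $\bigoplus_i\phi_{\pi_i}$ the \emph{Langlands
constituent}.

\begin{thm}\label{thm:B}
Let $F$ and $\pi_M$ be arbitrary.
\begin{enumerate}
\item There is a subrepresentation $\cI^0\subset\cI_P(\pi_M)$, with the Langlands
constituent as its unique irreducible quotient, on which LIR holds in the following
sense. Each $f\in\cI^0$ extends to a section $f_\lambda$, holomorphic near $0$, such
that for all $w\in W_{\pi_M}$ the section $R_P(w,\pi_M,\lambda)f_\lambda$ is
holomorphic near $0$ and takes the value $f$ there.
\item Let $w\in W_{\pi_M}$. Then $R_P(w,\pi_M,\lambda)$ is regular at $\lambda=0$,
with value the identity, if and only if $\pi_i\times\pi_j$ is irreducible for all
$i<j$ with $w(i)>w(j)$.
\end{enumerate}
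\end{thm}

In particular LIR holds whenever $\cI_P(\pi_M)$ is irreducible. This covers all
unitary $\pi_M$, including those in \cite[Rem.~2.7]{AKMS} that have no parameter in
$\Psi_u^+(M^*)$. Regularity alone does not suffice: in Example~\ref{ex:Leclerc} the
operator is regular and has both eigenvalues $1$ and $-1$.

\subsection{Sketch of proof}
We replace Whittaker functionals by positivity. Let $\tau$ be tempered. The
normalized operator on $\tau\times\tau$ is $\pm1$ by the known formula for the
Plancherel measure. On a suitable section supported in the open Bruhat cell, the
intertwining integral is $\omega_\tau(-1)$ times the integral of a non-negative
function. The remaining signs come from the Weyl representative and the adjoint root
number, and all three cancel.

For general $\pi_M$, we use convergent intertwining integrals to map a standard
module of $G$ to $\cI_P(\pi_M)$. This map is nonzero, and it transports the tempered
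operator to $R_P(w,\pi_M,\lambda)$. This gives Theorem~\ref{thm:B}(1) and the
sufficiency in (2). The necessity rests on a lemma about products of three
representations.

To deduce Theorem~\ref{thm:A} we compare two normalizing factors. Their ratio is
given by the parity of the order of a pole of the adjoint $L$-function at $s=1$. We
show that the same parity gives the sign in the Jacquet--Langlands character
identity.

\subsection{Organization}
Section~\ref{s:JL} recalls the Jacquet--Langlands correspondence and computes its
sign. In \S\ref{s:LIR} we define the operators and reduce Theorem~\ref{thm:A} to
Theorem~\ref{thm:B}. The tempered and non-tempered cases occupy \S\ref{s:temp} and
\S\ref{s:nontemp}, and \S\ref{s:converse} proves that the irreducibility condition is
necessary. Appendix~\ref{app} supplies the Plancherel formula in all characteristics.

\subsection{Relationship to the literature}
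The main theorem of \cite{AKMS} is the case of Theorem~\ref{thm:A} where $F$ has
characteristic zero and $\psi_M$ is an $A$-parameter. Their Lemma~3.9 treats
$\Psi_u^+(M^*)$ for $D=F$. We use neither result. We do take the definition of the
operators from that paper, as well as the Archimedean case of its Lemma~A.2. Our
argument involves no globalization, although it quotes theorems, such as the local
Langlands and Jacquet--Langlands correspondences, whose proofs are global.

Several ideas come from earlier work. Writing the operator on $\tau\times\tau$ as an
integral of matrix coefficients goes back to Ol'shanskii \cite{Ols74}; see also
Shahidi \cite{Sha00}, and \cite[\S4.2]{Speh26} for $\GL_2(D)$. Our passage to
non-tempered representations is modelled on the ``main diagram'' of
\cite[\S3]{AGIKMS}. For non-Archimedean $F$, Lapid and M\'inguez \cite[\S2]{LM18},
following Kang, Kashiwara, Kim and Oh \cite{KKKO15}, showed that $\pi\times\pi$ is
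irreducible if and only if the leading coefficient of the intertwining operator is a
scalar. They do not need the value of the scalar. Lemmas~\ref{lem:three} and
\ref{lem:KKKO} are theirs in that setting, and we give proofs that also work over
$\R$ and $\C$. Droschl \cite{Dro26} has recently computed pole orders of these
operators and proved that $\pi\times\pi$ is irreducible when $\pi$ corresponds to a
rigid component. This gives many non-unitary cases of Theorem~\ref{thm:B}(2).

We do not treat the twisted versions of LIR, or LIR for non-quasi-split unitary
groups.

\subsection{Notation}
Put $G_m=\GL_m(D)$ and $\nu=|\Nrd|_F$. We also write $\nu$ for the norm character of
$W_F$. The group $\mathcal L_F$ is $W_F$ or $W_F\times\SL_2(\C)$ according as $F$ is
Archimedean or not, and $S_b$ is the $b$-dimensional irreducible representation of
$\SL_2(\C)$. Local factors are taken with respect to a fixed nontrivial additive
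character $\psi_F$, as in \cite{Tat79}.

Representations are smooth and of finite length. For Archimedean $F$ they are
Casselman--Wallach representations, subrepresentations are closed, and tensor
products are completed. The central character of $\pi$ is $\omega_\pi$. For a
sequence $\pi=(\pi_1,\dots,\pi_r)$ we write $\cI(\pi)=\pi_1\times\cdots\times\pi_r$
for normalized induction from the block upper triangular parabolic subgroup. This
functor is exact and faithful, and the Jordan--H\"older factors do not depend on the
order. Put $\pi_\lambda=(\pi_i\nu^{\lambda_i})_i$. The family $\cI(\pi_\lambda)$ is
realized on a fixed space by restriction to a maximal compact subgroup.

The symmetric group $\fS_r$ acts on sequences by $(wx)_{w(i)}=x_i$. We put
$\Inv(w)=\{(i,j):i<j,\ w(i)>w(j)\}$.

\section{The Jacquet--Langlands correspondence and its sign}\label{s:JL}

\subsection{Parameters}
Each $\pi\in\Irr(G_m)$ is the unique irreducible quotient of a standard module
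$\tau_1\times\cdots\times\tau_k$. Here $\tau_j\nu^{-e(\tau_j)}$ is irreducible and
tempered, and the real exponents satisfy $e(\tau_1)>\dots>e(\tau_k)$. Each $\tau_j$
is a product of essentially square-integrable representations. Applying the
Jacquet--Langlands correspondence \cite{DKV84,Bad02} and the local Langlands
correspondence \cite{Lan89,LRS93,HT01,Hen00} to these factors, and adding, gives the
$L$-parameter $\phi_\pi$. It has dimension $dm$ and determinant $\omega_\pi$.
Standard modules form a basis of the Grothendieck group, and in the expansion of
$\pi$ its own standard module has coefficient $1$.

\begin{thm}[\cite{Ber84,Sec09,BHLS10,Vog86,BRe10}]\label{thm:U0}
A product of irreducible unitary representations of the groups $G_m$ is irreducible.
\end{thm}

For a parameter $V$ put
\begin{equation}\label{eq:c}
 c(s,V)=\frac{L(s,V)}{\epsilon(s,V)L(1+s,V)}=\frac{\theta(s,V)}{\gamma(s,V)},
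 \qquad \theta(s,V)=\frac{L(1-s,V^\vee)}{L(1+s,V)},
\end{equation}
where $\gamma(s,V)=\epsilon(s,V)L(1-s,V^\vee)/L(s,V)$. Clearly
\begin{equation}\label{eq:theta}
 \theta(s,V)\,\theta(-s,V^\vee)=1.
\end{equation}
Let $p(\phi)$ be the order of the pole of $L(s,\phi\otimes\phi^\vee)$ at $s=1$.
Call $V$ \emph{Hermitian} if $V^\vee\cong\overline V$. Parameters of unitary
representations are Hermitian.

\begin{lem}\label{lem:herm}
Let $\phi,\phi'$ be Hermitian. Then $\theta(s,\phi\otimes\phi'^\vee)$ is finite and
nonzero at $s=0$. Moreover
\[
 \theta(0,\phi\otimes\phi^\vee)=(-1)^{p(\phi)},\qquad
 p(\phi\oplus\phi')\equiv p(\phi)+p(\phi')\pmod 2.
\]
\end{lem}

\begin{proof}
The parameter $V=\phi\otimes\phi'^\vee$ is Hermitian, so
$L(s,V^\vee)=\overline{L(\bar s,V)}$. Hence $L(s,V)$ and $L(s,V^\vee)$ have poles of
the same order at $s=1$. This gives the first and last assertions. The second holds
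because $\phi\otimes\phi^\vee$ is self-dual.
\end{proof}

The set $\Psi_u^+(\GL_n)$ consists of the $n$-dimensional representations of
$\mathcal L_F\times\SL_2(\C)$ of the form
\begin{equation}\label{eq:psi}
 \psi=\bigoplus_i\eta_i\oplus\bigoplus_j(\eta_j'\nu^{e_j}\oplus\eta_j'\nu^{-e_j}),
 \qquad 0<e_j<\tfrac12,
\end{equation}
with $\eta_i,\eta_j'$ irreducible and bounded on $W_F$. The associated $L$-parameter
$A_\psi$ is obtained by replacing each $S_b$ on the last factor by
$\nu^{(b-1)/2}\oplus\nu^{(b-3)/2}\oplus\cdots\oplus\nu^{(1-b)/2}$. Let $\pi_\psi^*$ be
the representation of $\GL_n(F)$ with parameter $A_\psi$. It is the product of the
twisted Speh representations attached to the summands of \eqref{eq:psi}, and
$\psi\mapsto\pi_\psi^*$ is a bijection onto the unitary dual \cite{Tad86,Vog86}.

\subsection{Local Jacquet--Langlands}
Let $\LJ$ be the homomorphism from the Grothendieck group of $\GL_{dm}(F)$ to that of
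$G_m$ defined as follows. A standard module goes to the standard module with the same
parameter if there is one, and to zero otherwise. On $\GL_n(F)$ with $d\nmid n$ we
put $\LJ=0$. This map respects products and twists. The characters of $\pi^*$ and
$\LJ(\pi^*)$ agree up to the sign $(-1)^{dm-m}$ on matching regular semisimple
elements \cite{Bad07,BRe10}.

\begin{thm}[\cite{Bad08,BRe10,BHLS10}]\label{thm:JL}
Let $\psi\in\Psi_u^+(\GL_{dm})$. Either $\LJ(\pi_\psi^*)=0$, or
$\LJ(\pi_\psi^*)=a_\psi\pi_\psi$ with $a_\psi=\pm1$ and $\pi_\psi\in\Irr(G_m)$
unitary.
\end{thm}

The statement in positive characteristic is also recorded in \cite[\S2]{BRo17}. In
the second case we call $\psi$ \emph{$D$-compatible} and put
$B_\psi=\phi_{\pi_\psi}$. In characteristic zero this agrees with
\cite[Def.~2.1, Prop.~2.4]{AKMS}.

If $\psi$ is $D$-compatible then so are all $\eta_i,\eta_j'$, and $\pi_\psi$ is the
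product of the corresponding twists of the $\pi_{\eta_i}$ and $\pi_{\eta_j'}$. An
irreducible product is its own Langlands constituent. Therefore
\begin{equation}\label{eq:mult}
 a_\psi=\prod_i a_{\eta_i},\qquad
 B_\psi=\bigoplus_iB_{\eta_i}\oplus
 \bigoplus_j(B_{\eta_j'}\nu^{e_j}\oplus B_{\eta_j'}\nu^{-e_j}).
\end{equation}

\subsection{A formula for the sign}
Part (1) below is close to \cite[Lem.~A.1]{AKMS}. Part (2) is what allows us to avoid
the global argument.

\begin{prop}\label{prop:sign}
Let $\psi$ be $D$-compatible.
\begin{enumerate}
\item For every parameter $T$ we have
$\gamma(s,A_\psi\otimes T)=\gamma(s,B_\psi\otimes T)$, and likewise for
$A_\psi^\vee$ and $B_\psi^\vee$.
\item $a_\psi=(-1)^{p(A_\psi)-p(B_\psi)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $d>1$. First let $\psi$ be irreducible, and drop it from the notation
$A_\psi,B_\psi$.

\emph{Non-Archimedean case.} Write $\psi=\rho\boxtimes S_l\boxtimes S_b$. Put
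$\phi[x,y]=\rho\nu^{(x+y)/2}\boxtimes S_{y-x+1}$, which is zero if $y=x-1$. Put
$x_i=i-(l+b)/2$ and $y_i=x_i+l-1$ for $1\le i\le b$. Call $\sigma\in\fS_b$
admissible if $x_{\sigma(i)}\le y_i+1$ for all $i$, and then put
$\phi_\sigma=\bigoplus_i\phi[x_{\sigma(i)},y_i]$. Thus $A=\phi_1$. Tadi\'c's
determinantal formula \cite{Tad95,LM14} states that
\[
 \pi_\psi^*=\sum_{\sigma\text{ admissible}}\sgn(\sigma)\,\Std(\phi_\sigma),
\]
where $\Std(\phi)$ is the standard module with parameter $\phi$. The $\phi_\sigma$
are pairwise distinct. Apply $\LJ$ and compare the coefficients of the standard
module of $\pi_\psi$. We find $B=\phi_\sigma$ and $a_\psi=\sgn(\sigma)$ for some
$\sigma$. As Weil--Deligne representations, all $\phi_\sigma$ have the same
underlying representation of $W_F$. Gamma factors depend only on the latter, so (1)
follows.

To compute $p(\phi_\sigma)$ we use
\begin{equation}\label{eq:segL}
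 L(s,\phi[x,y]\otimes\phi[x',y']^\vee)
 =\prod_{t=0}^{\min(y-x,\,y'-x')}L(s+y-x'-t,\rho\otimes\rho^\vee).
\end{equation}
The only real pole of $L(s,\rho\otimes\rho^\vee)$ is a simple pole at $0$. So
\eqref{eq:segL} has a simple pole at $s=1$ if $x<x'\le y+1$ and $y<y'$, and no pole
there otherwise. Hence $p(\phi_\sigma)$ is the number of pairs $(i,j)$ with
$\sigma(i)<\sigma(j)$ in the set
\[
 X_\sigma=\{(i,j):i<j,\ x_{\sigma(j)}\le y_i+1\}.
\]
Every inversion $(i,j)$ of $\sigma$ lies in $X_\sigma$, since
$x_{\sigma(j)}<x_{\sigma(i)}\le y_i+1$. Also, the inequality $x_{\sigma(j)}\le y_i+1$
holds automatically for $j\le i$. It follows that
\[
 |X_\sigma|=\sum_i\bigl(\#\{k:x_k\le y_i+1\}-i\bigr),
\]
which is independent of $\sigma$. Thus $p(\phi_\sigma)=p(A)-|\Inv(\sigma)|$, proving
(2).

\emph{Archimedean case.} Here $F=\R$ and $D=\mathbb H$. Let $\rho_k$ be the
representation of $W_\R$ induced from $(z/|z|)^k$, so that $\rho_0=\triv\oplus\sgn$.
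For the standard $\psi_F$,
\begin{gather*}
 L(s,\triv)=\Gamma_\R(s),\quad L(s,\sgn)=\Gamma_\R(s+1),\quad
 L(s,\rho_k)=\Gamma_\C(s+\tfrac k2),\\
 \epsilon(s,\triv)=1,\quad\epsilon(s,\sgn)=i,\quad\epsilon(s,\rho_k)=i^{k+1}.
\end{gather*}
If $\psi=\phi\boxtimes S_b$ with $\dim\phi=2$, then $B=A$ by
\cite[Cor.~13.7, Thm.~13.8]{BRe10}. Comparing coefficients of standard modules gives
$a_\psi=1$.

Otherwise $\psi=\chi\boxtimes S_{2m}$ and $\pi_\psi^*=\chi\circ\det$. The character
identity gives $\pi_\psi=\chi\circ\Nrd$ and $a_\psi=(-1)^m$. With
$U=\nu^{1/2}\oplus\nu^{-1/2}$ we have
\[
 A=\bigoplus_{j=1}^m\chi\nu^{m+1-2j}\otimes U,\qquad
 B=\bigoplus_{j=1}^m\chi\nu^{m+1-2j}\otimes\rho_1 .
\]
The representations $U$ and $\rho_1$ are self-dual with trivial determinant. So for
(1) it suffices to compare $U\otimes T$ and $\rho_1\otimes T$ for the standard
$\psi_F$ and $T=\triv$, $\sgn$ or $\rho_k$ with $k\geq1$. In the last two cases the
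$L$- and $\epsilon$-factors agree, using
$\rho_1\otimes\rho_k=\rho_{k+1}\oplus\rho_{k-1}$. In the first case
$L(s,\rho_1)=\frac{s-1/2}{2\pi}L(s,U)$ and $\epsilon(s,\rho_1)=-\epsilon(s,U)$, so
the gamma factors agree again. Finally
\begin{align*}
 L(s,A\otimes A^\vee)&=\prod_{i,j=1}^{2m}\Gamma_\R(s+i-j),\\
 L(s,B\otimes B^\vee)&=\prod_{i,j=1}^{m}\Gamma_\C(s+2i-2j)\,\Gamma_\C(s+2i-2j+1).
\end{align*}
Counting poles at $s=1$ gives $p(A)=m^2$ and $p(B)=m(m-1)$. This proves (2).

\emph{General $\psi$.} Part (1) follows from \eqref{eq:mult}. By \eqref{eq:mult} and
Lemma~\ref{lem:herm}, part (2) reduces to irreducible $\psi$ and to
$\psi=\eta\nu^e\oplus\eta\nu^{-e}$. In the latter case $a_\psi=1$, and there is
nothing to prove if $A_\eta=B_\eta$. Otherwise let $\phi$ be $A_\eta$ or $B_\eta$.
The formulas above show that all real poles of $L(s,\phi\otimes\phi^\vee)$ are
integers. Since $1\pm2e\notin\Z$, the number
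$p(\phi\nu^e\oplus\phi\nu^{-e})=2p(\phi)$ is even.
\end{proof}

\section{The local intertwining relation}\label{s:LIR}

\subsection{Normalized intertwining operators}
Let $\pi=(\pi_1,\dots,\pi_r)$, with $\pi_i$ a representation of $G_{m_i}$, and put
$n_i=dm_i$. For $w\in\fS_r$ let $\dot w$ be the permutation matrix that moves the
$i$-th block to position $w(i)$. Put $T_w(\bigotimes_i\xi_i)=\bigotimes_i\xi_{w^{-1}(i)}$.
Let $N_w$ be the group of block upper unipotent matrices, for the permuted block
sizes, that become block lower triangular after conjugation by $\dot w^{-1}$. Define
\[
 J(w,\pi_\lambda)\colon\cI(\pi_\lambda)\to\cI(w(\pi_\lambda)),\qquad
 J(w,\pi_\lambda)f(g)=T_w\int_{N_w}f(\dot w^{-1}xg)\,dx .
\]
Each coordinate in $D$ has the self-dual measure for the pairing
$\psi_F(\mathrm{Trd}(xy))$. For the exchange of two blocks we write $J(\pi_1,\pi_2)$.
We use the following standard facts \cite[\S1]{Art89}, \cite[\S IV]{Wal03},
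\cite{VW90}.
\begin{itemize}
\item[(J1)] The operator continues meromorphically in $\lambda$ and depends only on
the differences $\lambda_i-\lambda_j$. It is functorial in each $\pi_i$ and
compatible with induction in stages.
\item[(J2)] A reduced decomposition of $w$ factors $J(w,\pi_\lambda)$ into operators
induced from the $J(\pi_i\nu^{\lambda_i},\pi_j\nu^{\lambda_j})$, one for each
$(i,j)\in\Inv(w)$.
\item[(J3)] Suppose the $\pi_i$ are essentially tempered and $e(\pi_i)>e(\pi_j)$ for
all $(i,j)\in\Inv(w)$. Then the integral converges absolutely and is holomorphic near
$\lambda=0$. If $\cI(\pi)$ is a standard module and $w$ reverses the order, the image
of $J(w,\pi)$ is the Langlands quotient.
\item[(J4)] For unitary $\pi_1,\pi_2$, the adjoint of $J(\pi_1,\pi_2)$ is
$J(\pi_2,\pi_1)$ wherever both are defined.
\end{itemize}

For irreducible $\pi_i$ define
\begin{equation}\label{eq:R}
 R(w,\pi_\lambda)=\prod_{(i,j)\in\Inv(w)}
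 \frac{\omega_{\pi_i}(-1)^{n_j}}
 {c(\lambda_i-\lambda_j,\phi_{\pi_i}\otimes\phi_{\pi_j}^\vee)}\cdot J(w,\pi_\lambda),
\end{equation}
and write $R(\pi_1,\pi_2)$ in the case of two blocks. The signs account for the
Langlands--Shelstad representative $\breve w$ used in \cite{AKMS}. Indeed, the
representative of a simple reflection acts on the standard basis by
$e_k\mapsto-e_{k+1}$ and $e_{k+1}\mapsto e_k$. So $\dot w^{-1}\breve w$ is block
diagonal, and each inversion $(i,j)$ contributes the scalar $(-1)^{n_j}$ to its
$i$-th block.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item We have $R(w'w,\pi_\lambda)=R(w',w(\pi_\lambda))R(w,\pi_\lambda)$ for all
$w,w'\in\fS_r$. In particular
\begin{equation}\label{eq:inverse}
 R(\pi_2,\pi_1\nu^s)R(\pi_1\nu^s,\pi_2)=1.
\end{equation}
\item Suppose each $\pi_i$ is a quotient of $\tau_{i,1}\times\cdots\times\tau_{i,k_i}$,
with $\tau_{i,k}$ irreducible and $\phi_{\pi_i}=\bigoplus_k\phi_{\tau_{i,k}}$. Let
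$\tau$ be the concatenated sequence, and let $\tau_\lambda$ be obtained by twisting
the $i$-th group by $\nu^{\lambda_i}$. Let $w^\sharp$ permute the groups as $w$ does,
preserving the order within each. Writing $\pr$ for the induced surjections, we have
$R(w,\pi_\lambda)\circ\pr=\pr\circ R(w^\sharp,\tau_\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=\phi_{\pi_1}\otimes\phi_{\pi_2}^\vee$. Then
$\det V(-1)=\omega_{\pi_1}(-1)^{n_2}\omega_{\pi_2}(-1)^{n_1}$. So \eqref{eq:inverse}
follows from Proposition~\ref{prop:Planch}, \eqref{eq:c} and \eqref{eq:theta}. By
(J2), the identity in (1) holds when the lengths of $w$ and $w'$ add. With
\eqref{eq:inverse} this gives it when $w'$ is a simple reflection, hence in general.
Part (2) follows from (J1), because each factor in \eqref{eq:R} is multiplicative in
both parameters.
\end{proof}

\subsection{The statement of LIR}\label{ss:statement}
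We always use the same model for isomorphic blocks. For $\pi_M=\bigotimes_i\pi_i$ and
$w\in W_{\pi_M}$ we then have $w\pi=\pi$. The operator in Theorem~\ref{thm:B} is
\[
 R_P(w,\pi_M,\lambda)=R(w,\pi_\lambda).
\]

Let $\psi_M=(\psi_1,\dots,\psi_r)$ with each $\psi_i\in\Psi_u^+(\GL_{n_i})$
$D$-compatible, and put $\pi_i=\pi_{\psi_i}$. The group $W_{\psi_M}$ consists of the
$w$ with $\psi_{w(i)}\cong\psi_i$ for all $i$. It is contained in $W_{\pi_M}$. For
such $w$ put
\[
 \kappa(w)=\prod_{(i,j)\in\Inv(w),\ \psi_i\cong\psi_j}a_{\psi_i}
\]
and
\begin{equation}\label{eq:RA}
 R_P(w,\psi_M,\lambda)=\kappa(w)\prod_{(i,j)\in\Inv(w)}
 \frac{\omega_{\pi_i}(-1)^{n_j}}
 {c(\lambda_i-\lambda_j,A_{\psi_i}\otimes A_{\psi_j}^\vee)}\cdot J(w,\pi_\lambda).
\end{equation}
Theorem~\ref{thm:A} asserts that \eqref{eq:RA} is regular at $\lambda=0$ and that its
value $R_P(w,\psi_M)$ there is $1$.

For $A$-parameters in characteristic zero, \cite[\S3.1]{AKMS} normalizes the
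isomorphism $\breve w\pi_M\to\pi_M$ by a twisted character identity. By
\cite[Lem.~A.4]{AKMS} that isomorphism is $\kappa(w)T_w$, so \eqref{eq:RA} gives their
operator. The twisted identity reduces to the Jacquet--Langlands character identity,
which holds over every local field. We therefore take \eqref{eq:RA} as the definition
in general.

\subsection{Initial reduction}

\begin{lem}\label{lem:reduction}
For $w\in W_{\psi_M}$ we have
$R_P(w,\psi_M,\lambda)=\varrho(\lambda)R_P(w,\pi_M,\lambda)$, where $\varrho$ is
holomorphic near $0$ and $\varrho(0)=1$. Consequently Theorem~\ref{thm:B} implies
Theorem~\ref{thm:A}.
\end{lem}

\begin{proof}
Write $A_i=A_{\psi_i}$ and $B_i=B_{\psi_i}$. By \eqref{eq:c} and
Proposition~\ref{prop:sign}(1),
\[
 \varrho(\lambda)=\kappa(w)\prod_{(i,j)\in\Inv(w)}\varrho_{ij}(\lambda_i-\lambda_j),
 \qquad
 \varrho_{ij}(s)=\frac{\theta(s,B_i\otimes B_j^\vee)}{\theta(s,A_i\otimes A_j^\vee)}.
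\]
By Lemma~\ref{lem:herm}, each $\varrho_{ij}$ is finite and nonzero at $0$. By
\eqref{eq:theta}, $\varrho_{ij}(0)\varrho_{ji}(0)=1$.

Fix non-isomorphic $\psi,\psi'$. Since $w$ preserves the sequence $(\psi_i)$, it
preserves the number of pairs of positions where $\psi$ precedes $\psi'$. So $w$ has
equally many inversions of types $(\psi,\psi')$ and $(\psi',\psi)$, and their
contributions to $\varrho(0)$ cancel. An inversion with $\psi_i\cong\psi_j$
contributes $(-1)^{p(B_i)-p(A_i)}=a_{\psi_i}$, by Lemma~\ref{lem:herm} and
Proposition~\ref{prop:sign}(2). Hence $\varrho(0)=\kappa(w)^2=1$.

The $\pi_i$ are unitary, so the last assertion follows from Theorem~\ref{thm:U0}.
\end{proof}

\section{Proof of LIR: the tempered case}\label{s:temp}

\subsection{The normalizing factor}
Recall that for bounded $V$, the function $c(s,V)$ is holomorphic and nonzero when
$\operatorname{Re}s>0$.

\begin{lem}\label{lem:tempreg}
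For irreducible tempered $\tau_1,\tau_2$, the operator $R(\tau_1\nu^s,\tau_2)$ is
regular and invertible at $s=0$.
\end{lem}

\begin{proof}
The parameter $V=\phi_{\tau_1}\otimes\phi_{\tau_2}^\vee$ is Hermitian, so
$|c(s,V)|=|c(-s,V^\vee)|$ on $i\R$. By (J4) and \eqref{eq:inverse}, the operator is
unitary at generic points of $i\R$. It therefore has no pole at $0$. The same applies
to its inverse.
\end{proof}

\begin{lem}\label{lem:root}
If $\phi$ is a bounded parameter of dimension $n$, then
\[
 \det\phi(-1)^{n-1}\,c(s,\phi\otimes\phi^\vee)>0\qquad\text{for real }s>0.
\]
\end{lem}

\begin{proof}
Put $V=\phi\otimes\phi^\vee$. For $s>0$ the function $L(s,V)$ is real and has no
zeros or poles. It is positive for large $s$, hence for all $s>0$. Also
$\epsilon(s,V)$ is a positive multiple of $\epsilon(\frac12,V)$. It remains to see
that
\begin{equation}\label{eq:BH}
 \epsilon(\tfrac12,\phi\otimes\phi^\vee)=\det\phi(-1)^{n-1}.
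\end{equation}
For non-Archimedean $F$ of any characteristic this is the theorem of Bushnell and
Henniart \cite{BH99}.

Let $F$ be Archimedean. The left side of \eqref{eq:BH} does not depend on $\psi_F$,
as $\det V=1$. The identity $\epsilon(\frac12,T)\epsilon(\frac12,T^\vee)=\det T(-1)$
reduces us to irreducible $\phi$. The case $n=1$ is clear. If $\phi$ is a twist of
$\rho_k$, then $V=\triv\oplus\sgn\oplus\rho_{2k}$ and both sides equal $(-1)^{k+1}$.
\end{proof}

\subsection{A positivity argument}

\begin{prop}\label{prop:pos}
For every tempered $\tau\in\Irr(G_m)$ we have $R(\tau\nu^s,\tau)|_{s=0}=1$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:U0} and Lemma~\ref{lem:tempreg}, the value at $0$ is a scalar
$c_0$. By \eqref{eq:inverse}, $c_0^2=1$. We show that $c_0\ge0$.

Put $n=dm$, and
\[
 \dot w=\begin{pmatrix}0&1_m\\1_m&0\end{pmatrix},\qquad
 u(x)=\begin{pmatrix}1_m&x\\0&1_m\end{pmatrix}\quad(x\in M_m(D)).
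\]
Fix an invariant inner product on $\tau$ and a unit vector $\xi$. Choose
$\varphi\in C_c^\infty(M_m(D))$ with $\varphi\ge0$ and $\varphi(0)=1$. Let
$f_s\in\tau\nu^s\times\tau$ be the section supported in the open cell with
\[
 f_s(\dot w\,u(x))=\varphi(x)\,\xi\otimes\xi .
\]
It is holomorphic in $s$. For invertible $x$ we have
\[
 \dot w\,u(x)\,\dot w=\begin{pmatrix}-x^{-1}&1_m\\0&x\end{pmatrix}\dot w\,u(x^{-1}).
\]
The square root of the modulus character takes the value $\nu(x)^{-n}$ on the first
factor. Hence
\[
 f_s(\dot w\,u(x)\,\dot w)
 =\omega_\tau(-1)\,\nu(x)^{-s-n}\varphi(x^{-1})\,\tau(x^{-1})\xi\otimes\tau(x)\xi .
\]
For real $s>0$ the intertwining integral converges by (J3). The singular matrices
have measure zero, the vector $\xi\otimes\xi$ is fixed by $T_w$, and
$\langle\tau(x^{-1})\xi,\xi\rangle=\overline{\langle\tau(x)\xi,\xi\rangle}$. Therefore
\[
 \bigl\langle J(\tau\nu^s,\tau)f_s(\dot w),\xi\otimes\xi\bigr\rangle
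 =\omega_\tau(-1)\int_{G_m}|\langle\tau(x)\xi,\xi\rangle|^2\,
 \varphi(x^{-1})\,\nu(x)^{-s-n}\,dx .
\]
The integral is non-negative. By Lemma~\ref{lem:root}, the normalizing scalar in
\eqref{eq:R} is a positive multiple of
$\omega_\tau(-1)^n\omega_\tau(-1)^{n-1}=\omega_\tau(-1)$. Thus
\[
 \bigl\langle R(\tau\nu^s,\tau)f_s(\dot w),\xi\otimes\xi\bigr\rangle\ge0
 \qquad(s>0).
\]
As $s\to0$, the left side tends to $c_0\langle f_0(\dot w),\xi\otimes\xi\rangle=c_0$.
\end{proof}

\begin{cor}\label{cor:temp}
Let $\tau$ be a sequence of irreducible essentially tempered representations with
non-increasing exponents. Let $W_e$ be the group of permutations that preserve the
sequence of exponents. For $x\in W_e$, the operator $R(x,\tau_\mu)$ is regular and
invertible at $\mu=0$. If moreover $x\tau=\tau$, its value there is $1$.
\end{cor}

\begin{proof}
Inversions of elements of $W_e$ involve entries of equal exponent. So the first
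assertion follows from (J1), (J2) and Lemma~\ref{lem:tempreg}. The stabilizer of
$\tau$ is generated by transpositions of equal entries. Each of these has the form
$z^{-1}s_0z$, where $z\in W_e$ and $s_0$ exchanges two adjacent equal entries of
$z\tau$. By Lemma~\ref{lem:formal}(1) and Proposition~\ref{prop:pos}, its operator is
$R(z,\tau)^{-1}R(s_0,z\tau)R(z,\tau)=1$.
\end{proof}

\section{Proof of LIR: the non-tempered case}\label{s:nontemp}

\subsection{A map from a standard module}
Let $\pi=(\pi_1,\dots,\pi_r)$ be any sequence of irreducible representations. Write
$\pi_i$ as the quotient of its standard module
$\tau_{i,1}\times\cdots\times\tau_{i,k_i}$, making the same choices for equal
$\pi_i$. We use the notation $\tau$, $\tau_\lambda$, $w^\sharp$ and $\pr$ of
Lemma~\ref{lem:formal}(2).

Let $v$ be the permutation that sorts $\tau$ by non-increasing exponent and preserves
the order of entries of equal exponent. By Theorem~\ref{thm:U0}, the product of the
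entries with a given exponent is irreducible. So $\cI(v\tau)$ is the standard module
with parameter $\bigoplus_i\phi_{\pi_i}$. Define
\[
 \beta(\pi,\lambda)=\pr\circ R(v^{-1},v(\tau_\lambda))\colon
 \cI(v(\tau_\lambda))\longrightarrow\cI(\pi_\lambda).
\]

\begin{prop}\label{prop:beta}
\begin{enumerate}
\item The map $\beta(\pi,\lambda)$ is regular at $\lambda=0$, and
$\beta(\pi,0)\ne0$.
\item For each $w\in\fS_r$ there is a family $E(\lambda)$, regular and invertible at
$0$, such that
\[
 R(w,\pi_\lambda)\,\beta(\pi,\lambda)=\beta(w\pi,w\lambda)\,E(\lambda).
\]
If $w\pi=\pi$, then $E(0)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every inversion of $v^{-1}$ moves an entry of $v\tau$ to the right past an entry
of strictly smaller exponent. Regularity follows from (J3).

Let $y$ reverse the order within each group $(\tau_{i,1},\dots,\tau_{i,k_i})$. Let
$z$ sort $y\tau$ by non-decreasing exponent, preserving the order of entries of equal
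exponent. By (J3) again, $R(y,\tau)$ and $R(z,y\tau)$ are regular, and $R(y,\tau)$
factors through $\pr$. So $\beta(\pi,0)=0$ would force the composite
\[
 R(z,y\tau)\,R(y,\tau)\,R(v^{-1},v\tau)=R(zyv^{-1},v\tau)
\]
to vanish. Two entries of equal exponent belong to different groups, so none of
$v^{-1}$, $y$, $z$ changes their relative order. Thus $zyv^{-1}$ reverses the
intervals of constant exponent in $v\tau$ and preserves the order inside each. By
(J1) and (J3), the composite is a nonzero multiple of the operator whose image is the
Langlands quotient of $\cI(v\tau)$. In particular it is nonzero.

(2) The sequence attached to $w\pi$ is $w^\sharp\tau$. Let $v'$ be its sorting
permutation. Put $x=v'w^\sharp v^{-1}$ and $E(\lambda)=R(x,v(\tau_\lambda))$. By
Lemma~\ref{lem:formal},
\begin{align*}
 R(w,\pi_\lambda)\beta(\pi,\lambda)
 &=\pr\circ R(w^\sharp v^{-1},v(\tau_\lambda))\\
 &=\pr\circ R(v'^{-1},v'w^\sharp(\tau_\lambda))\circ E(\lambda)
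 =\beta(w\pi,w\lambda)E(\lambda).
\end{align*}
Here the cocycle relations are first applied with an independent twist on each entry
of $\tau$, and then restricted to twists that are constant on groups. The restriction
is legitimate. Indeed $w^\sharp$ inverts only entries of different groups, and the
operators for $v^{-1}$, $v'^{-1}$ and $x$ are regular at $0$.

Both $v\tau$ and $xv\tau$ have non-increasing exponents, so $x\in W_e$. If $w\pi=\pi$,
then $w^\sharp\tau=\tau$ and $v'=v$, so $x$ fixes $v\tau$. The assertions on $E$ now
follow from Corollary~\ref{cor:temp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Let $\cI^0$ be the image of $\beta(\pi,0)$. It is a nonzero quotient of $\cI(v\tau)$,
so its unique irreducible quotient is the Langlands constituent. For
$f=\beta(\pi,0)h$ put $f_\lambda=\beta(\pi,\lambda)h$. If $w\in W_{\pi_M}$, then
\[
 R(w,\pi_\lambda)f_\lambda=\beta(\pi,w\lambda)E(\lambda)h .
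\]
This is holomorphic near $0$, with value $f$ there.
\end{proof}

\subsection{Sufficiency of the irreducibility condition}

\begin{cor}\label{cor:two}
If $\pi_1\times\pi_2$ is irreducible, then $R(\pi_1\nu^s,\pi_2)$ is regular and
invertible at $s=0$. If moreover $\pi_1=\pi_2$, its value there is $1$.
\end{cor}

\begin{proof}
The map $\beta(\pi,0)$ for $\pi=(\pi_1,\pi_2)$ is nonzero, hence surjective. If the
operator had a pole, its leading coefficient would kill the image of $\beta(\pi,0)$
by Proposition~\ref{prop:beta}(2). This is impossible. The same argument applies to
the inverse operator, since $\pi_2\times\pi_1$ is also irreducible. The last
assertion follows from Theorem~\ref{thm:B}(1), as $\cI^0=\pi_1\times\pi_2$.
\end{proof}

We set up an induction that will serve for both directions of
Theorem~\ref{thm:B}(2). For $w\in W_{\pi_M}$ let $C(w)$ be the set of unordered pairs
$\{\pi_i,\pi_j\}$ of isomorphism classes, possibly equal, with $(i,j)\in\Inv(w)$.
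Then $C(w_1w_2)\subset C(w_1)\cup C(w_2)$ for $w_1,w_2\in W_{\pi_M}$.

Suppose $w\ne1$. Let $l$ be the largest index moved by $w$, and put
\[
 k=w^{-1}(l),\qquad t=(k\ \ l),\qquad w'=wt .
\]
Then $t,w'\in W_{\pi_M}$, and $w'$ fixes every index $\ge l$. Each $(k,j)$ with
$k<j\le l$ is an inversion of $w$. Therefore
\begin{equation}\label{eq:C}
 C(t)=\bigl\{\{\pi_l,\pi_j\}:k<j\le l\bigr\}\subset C(w),\qquad
 C(w)=C(w')\cup C(t).
\end{equation}
Write $t=z^{-1}s_0z$, where $s_0=(l-1\ \ l)$ and $z$ is the cycle that moves $k$ to
$l-1$ and lowers $k+1,\dots,l-1$ by one. Consider the condition
\begin{equation}\label{eq:reg}
 \text{$R(\sigma\nu^s,\sigma')$ and $R(\sigma'\nu^s,\sigma)$ are regular at $s=0$
 for all $\{\sigma,\sigma'\}\in C(w)$.}
\end{equation}
Under \eqref{eq:reg}, all the operators below are regular and invertible at
$\lambda=0$ by (J2), and
\begin{equation}\label{eq:step}
 R(w,\pi)=R(w',\pi)R(t,\pi),\qquad
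 R(t,\pi)=R(z,\pi)^{-1}R(s_0,z\pi)R(z,\pi).
\end{equation}
The operator $R(s_0,z\pi)$ is induced from $R(\pi_l,\pi_l)$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:B}(2)]
Assume that every pair in $C(w)$ has irreducible product. The case $w=1$ is trivial.
Otherwise Corollary~\ref{cor:two} gives \eqref{eq:reg} and $R(\pi_l,\pi_l)=1$. By
\eqref{eq:step}, $R(w,\pi)=R(w',\pi)$. This equals $1$ by \eqref{eq:C} and induction
on $l$.
\end{proof}

Together with Lemma~\ref{lem:reduction}, this completes the proof of
Theorem~\ref{thm:A}.

\section{Necessity of the irreducibility condition}\label{s:converse}

\subsection{Two lemmas}
For non-Archimedean $F$, both lemmas are contained in \cite[\S2]{LM18}.

\begin{lem}\label{lem:three}
Let $\Pi_1,\sigma,\Pi_3$ be nonzero representations of $G_a,G_b,G_c$, with $\sigma$
irreducible. Let $X\subset\Pi_1\times\sigma$ and $Y\subset\sigma\times\Pi_3$ be
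subrepresentations. If $X\ne0$ and $X\times\Pi_3\subset\Pi_1\times Y$, then
$Y=\sigma\times\Pi_3$.
\end{lem}

\begin{proof}
Let $Q\subset G_{a+b+c}$ and $Q'\subset G_{b+c}$ be the standard parabolic subgroups
of types $(a+b,c)$ and $(b,c)$. Let $\bar N$ and $\bar N'$ be the unipotent radicals
of their opposites. Embed $G_{b+c}$ as the lower right block. Then $\bar N'$ is closed
in $\bar N$, and $G_{b+c}\cap Q\bar N=Q'\bar N'$. For
$\varphi\in C_c^\infty(\bar N')$, $y\in\sigma$ and $\xi\in\Pi_3$, let
$[\varphi,y,\xi]\in\sigma\times\Pi_3$ be the function supported in $Q'\bar N'$ whose
restriction to $\bar N'$ is $\varphi\cdot y\otimes\xi$.

Choose $f\in X$ with $f(1)\ne0$. Choose a linear form $\ell$ on $\Pi_1$, continuous
if $F$ is Archimedean, such that $y=(\ell\otimes1)f(1)\ne0$. Given $\varphi$ and
$\xi$, extend $\varphi$ to $\tilde\varphi\in C_c^\infty(\bar N)$. Let
$\Phi\in X\times\Pi_3$ be supported in $Q\bar N$, with restriction
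$\tilde\varphi\cdot f\otimes\xi$ to $\bar N$. Viewed in $\Pi_1\times Y$, the function
$\Phi$ has a value at $1$ in $\Pi_1\otimes Y$. Applying $\ell\otimes1$ to this value
gives $[\varphi,y,\xi]$. Thus $Y$ contains $[\varphi,y,\xi]$ for all $\varphi$ and
$\xi$.

Translating by $G_b$, we may replace $y$ by any $\sigma(g)y$. These vectors span
$\sigma$, or a dense subspace of it. The pairing of $\sigma\times\Pi_3$ with
$\sigma^\vee\times\Pi_3^\vee$ is given by integration over $\bar N'$. So any element
of $\sigma^\vee\times\Pi_3^\vee$ orthogonal to $Y$ vanishes on $\bar N'$. It is then
zero, because $Q'\bar N'$ is dense. Hence $Y=\sigma\times\Pi_3$.
\end{proof}

\begin{lem}\label{lem:KKKO}
Let $\pi,\sigma$ be irreducible. Suppose that $R(\pi\nu^s,\pi)$, $R(\pi\nu^s,\sigma)$
and $R(\sigma\nu^s,\pi)$ are regular at $s=0$, and that $R(\pi,\pi)=1$. Then
$\pi\times\sigma$ is irreducible.
\end{lem}

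\begin{proof}
Let $X\subset\pi\times\sigma$ be a nonzero subrepresentation. Consider the normalized
operator on $\pi\nu^s\times\sigma\nu^s\times\pi$ that moves the last factor to the
front. It is a scalar multiple of $J((\pi\times\sigma)\nu^s,\pi)$, so by (J1) it maps
$X\nu^s\times\pi$ into $\pi\times X\nu^s$. At $s=0$ it equals
\[
 (R(\pi,\pi)\times1)\circ(1\times R(\sigma,\pi))=1\times R(\sigma,\pi).
\]
Hence $X\times\pi\subset\pi\times Y$, where $Y=R(\sigma,\pi)^{-1}(X)$.
Lemma~\ref{lem:three} gives $Y=\sigma\times\pi$. Since $R(\sigma,\pi)$ is an
isomorphism by \eqref{eq:inverse}, we obtain $X=\pi\times\sigma$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:B}(2)]
Assume that $R(w,\pi_\lambda)$ is regular at $0$ with value $1$, and that $w\ne1$.

We first prove \eqref{eq:reg}. Fix $(i,j)\in\Inv(w)$ and factor $R(w,\pi_\lambda)$ as
in (J2). Choose a point $\lambda$ close to $0$ with $\lambda_i=\lambda_j$ and with all
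other differences of coordinates nonzero. Every factor other than the one for $(i,j)$
is regular and invertible at this point, and the product is regular. Hence
$R(\pi_i\nu^s,\pi_j)$ is regular at $s=0$. The counting argument in the proof of
Lemma~\ref{lem:reduction} shows that $w$ also has an inversion of type
$(\pi_j,\pi_i)$. This proves \eqref{eq:reg}.

Next we show that $R(\pi_l,\pi_l)=1$. By \eqref{eq:step},
\[
 R(s_0,z\pi)=R(z,\pi)\,R(w',\pi)^{-1}R(z,\pi)^{-1}.
\]
The permutations $z$ and $w'$ fix all indices $\ge l$. So the right side is induced
from an operator on the first $l-1$ blocks. If $l=2$, that operator is the identity
and we are done. If $l>2$, let $\Pi$ be the product of the first $l-2$ entries of
$z\pi$. Discarding the blocks after the $l$-th, we get
\[
 1_\Pi\times R(\pi_l,\pi_l)=E\times1_{\pi_l}
\]
for an automorphism $E$ of $\Pi\times\pi_l$. Put $X=\ker(E-1)$ and
$Y=\ker(R(\pi_l,\pi_l)-1)$. By exactness, $X\times\pi_l=\Pi\times Y$.
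Theorem~\ref{thm:B}(1) shows that $Y\ne0$, so $X\ne0$. Lemma~\ref{lem:three} now
gives $Y=\pi_l\times\pi_l$, as required.

By Lemma~\ref{lem:KKKO}, every pair in $C(t)$ has irreducible product. By
\eqref{eq:step}, $R(t,\pi)=1$, and hence $R(w',\pi)=1$. By induction on $l$, every
pair in $C(w')$ has irreducible product. We conclude by \eqref{eq:C}.
\end{proof}

\begin{ex}\label{ex:Leclerc}
Let $D=F$ be non-Archimedean. Leclerc \cite{Lec03} found irreducible $\pi$ for which
$\pi\times\pi$ is semisimple of length two; see \cite[\S1]{LM18}. The Langlands
constituent $L$ has multiplicity one \cite[Prop.~2.1]{Bad08}. So
$\pi\times\pi=L\oplus L'$ has endomorphism algebra $\C\times\C$.

If $R(\pi\nu^s,\pi)$ had a pole at $0$, then \eqref{eq:inverse} would make its leading
coefficient a nonzero endomorphism of square zero. Thus it is regular, and
$R(\pi,\pi)$ is an involution. By Theorem~\ref{thm:B}, it acts by $1$ on $L$ and by
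$-1$ on $L'$. So LIR can fail for an $L$-parameter even when the normalized operator
is regular and invertible.
\end{ex}

\appendix
\section{The Plancherel measure in arbitrary characteristic}\label{app}

\begin{prop}\label{prop:Planch}
Let $\pi_1\in\Irr(G_a)$, $\pi_2\in\Irr(G_b)$ and
$V=\phi_{\pi_1}\otimes\phi_{\pi_2}^\vee$. Then
\begin{equation}\label{eq:Planch}
 J(\pi_2,\pi_1\nu^s)\,J(\pi_1\nu^s,\pi_2)
 =\frac{\det V(-1)}{\gamma(s,V)\,\gamma(-s,V^\vee)} .
\end{equation}
\end{prop}

\begin{proof}
In characteristic zero this is \cite[Lem.~A.2]{AKMS}, whose Archimedean case goes
back to \cite{Art89}. For non-Archimedean $F$ of any characteristic we follow the
same argument, with a different determination of the constant.

Both sides scale in the same way with $\psi_F$, so we take $\psi_F$ of conductor
$\cO_F$. Both sides are multiplicative under parabolic induction in each argument,
the left side by (J1) and (J2). We may therefore assume that $\pi_1$ and $\pi_2$ are
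square-integrable.

For $D=F$, \eqref{eq:Planch} is Shahidi's formula \cite{Sha84}, combined with the
preservation of gamma factors of pairs by the local Langlands correspondence. For
these facts in positive characteristic see \cite{Lom16,HL13,LRS93}.

For general $D$ we use \cite[Thm.~7.2]{AP05}, which holds in all characteristics. It
states that under the Jacquet--Langlands correspondence the Plancherel measures of
$G_m$ and $\GL_{dm}(F)$ agree up to a constant depending only on $D$ and $m$. By the
Plancherel theorem \cite{Wal03}, the measure of $G_{a+b}$ on the series induced from
the discrete series of $G_a\times G_b$ is, up to a constant, the product of the
measures of $G_a$ and $G_b$ divided by the left side of \eqref{eq:Planch}. Applying
the transfer theorem with $m=a,b,a+b$, we see that \eqref{eq:Planch} holds up to a
factor depending only on $D$, $a$ and $b$.

To see that the factor is $1$, take Steinberg representations. They are subquotients
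of products of unramified characters of $D^\times$, and gamma factors depend only on
the underlying representation of $W_F$. By multiplicativity we are reduced to $a=b=1$
and $\pi_1=\pi_2=\triv$, where $V=S_d\otimes S_d$.

Let $q$ be the order of the residue field of $F$. The different of $D$ has valuation
$d-1$, so $\cO_D$ has self-dual volume $q^{-d(d-1)/2}$. By the Iwasawa decomposition,
$J(\nu^s,\triv)$ multiplies the normalized $\GL_2(\cO_D)$-fixed vector by
\[
 q^{-d(d-1)/2}\Bigl(1+(1-q^{-d})\sum_{k\ge1}q^{-ks}\Bigr)
 =q^{-d(d-1)/2}\,\frac{1-q^{-s-d}}{1-q^{-s}} .
\]
On the other hand, from $V=\bigoplus_{i=0}^{d-1}S_{2i+1}$ we get
\[
 c(s,V)=q^{(2s-1)d(d-1)/2}\,\frac{1-q^{-s-d}}{1-q^{-s}} ;
\]
compare \cite[\S5.2]{AKMS}. The left side of \eqref{eq:Planch} is therefore
$c(s,V)c(-s,V)$. This equals the right side by \eqref{eq:c} and \eqref{eq:theta}.
\end{proof}

\end{document}
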